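\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tb}{\bar\theta}
\newcommand{\Zm}{\mathsf{Z}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\sk}{\vskip .4cm}
\newcommand{\noi}{\noindent}

\title{\bf The hidden Lie superalgebra of Free Differential Algebras\\ and the 6-form of $d=11$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that all supersymmetric free differential algebras (FDA's) with given supercharges and canonical scaling weights are resolved into 1-forms by one finite-dimensional Lie superalgebra, the free 3-step nilpotent superalgebra on the supercharges. The FDA may contain infinitely many $p$-forms, and each of them is given by a finite covariant formula. In $d=11$ both the 3-form and the 6-form become composite, and only fermionic generators are added to the supersymmetry algebra with 2-brane and 5-brane charges. We prove that two steps are not sufficient. We also prove that the 6-form cannot be resolved on any of the D'Auria--Fr\'e superalgebras that resolve the 3-form.
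\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

In the group manifold description of supergravity the vacuum is encoded in the Cartan--Maurer equations of a Lie superalgebra,
\begin{equation}
d\sigma^A+\tfrac12 C^A_{BC}\,\sigma^B\sigma^C=0 .
\end{equation}
Theories with $p$-form potentials require instead a {\sl free differential algebra} (FDA) \cite{sullivan,DF,CDF}, the dual of an $L_\infty$ algebra \cite{FSS}. Castellani and D'Auria \cite{CD} have spelled out this duality for $d=11$ supergravity. There the FDA contains a 3-form $A$ and a 6-form $B$, and the dual algebra has higher brackets $\ell_4$, $\ell_5$, $\ell_7$. No Lorentz-invariant cocycle is left after $B$ has been added; the classification for all maximal supersymmetries is given in \cite{scan}.

Reference \cite{CD} also calls attention to the {\sl resolution}, or transmutation, of an FDA: one looks for an ordinary Lie superalgebra whose 1-forms can be combined into $p$-forms obeying the FDA equations. In $d=11$ the following is known.

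The 3-form was resolved by D'Auria and Fr\'e \cite{DF}, with 2-brane and 5-brane charges and one extra spinor generator. Their two superalgebras belong to a one-parameter family \cite{BAIPV}, recently re-derived in \cite{hidden}. The parametrization of the 6-form on this family is recorded as unknown by Andrianopoli, D'Auria and Ravera \cite{ADR}, who proceed by assuming it. Both forms were resolved by Sezgin \cite{Sezgin} on a much larger superalgebra, extending that of \cite{BS} (see also \cite{CAIP}). It has seven levels, and its super 5-form charge alone has $1\,380\,214$ components, bosonic and fermionic. For general supersymmetric FDA's it is argued in \cite{ADR}, from examples, that a hidden superalgebra with extra nilpotent fermionic generators always exists.

In this paper we obtain the following results.
\sk
\noi 1) Every FDA with canonical weights, in any dimension and with any number of supersymmetries, is resolved by the free 3-step nilpotent Lie superalgebra $\n_3$ on its supercharges. The composite forms are given by a closed formula.
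\sk
\noi 2) In $d=11$ this resolves the complete FDA with three levels and $32+528+10912$ generators, none of the new ones being bosonic. The D'Auria--Fr\'e 3-form can be kept unchanged. Three is the least possible number of levels.
\sk
\noi 3) The 6-form cannot be resolved on the D'Auria--Fr\'e superalgebras, for any value of the parameter.
\sk
Several of the tools for 1) come from elsewhere. Free Lie superalgebras were proposed as universal extensions of supersymmetry by Gomis, Kleinschmidt and Palmkvist \cite{GKP}. Their description by graphs is based on \cite{Arnold,OS,SW}, and the homotopy that adds an edge is standard in that setting (a transposed version is used in \cite{DL}). The vanishing range of Section 4 also follows from the lower bound on the weights in the homology of a graded associative algebra \cite{Govorov,Berger}, applied to the enveloping algebra. We derive it directly, by homological perturbation, because we need the potentials and their covariance.

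The plan is the following. Section 2 defines weights and resolutions. Section 3 describes the Cartan--Maurer equations of the free Lie superalgebra, and Section 4 proves result 1). Section 5 applies it to $d=11$. Section 6 proves result 3) and the minimality of three levels. Appendix A lists the contractions used there.

\section{FDA's and their resolutions}

All our equations are Lorentz covariant, and the Lorentz curvature vanishes in the vacuum. We therefore omit the spin connection, which is restored by reading $d$ as the Lorentz covariant derivative. Wedge products are understood.

We grade forms by their {\sl total parity}, form degree plus Grassmann parity. Then the gravitino $\psi^\alpha$ is even, while the vielbein $V^a$ and $d$ are odd.\footnote{This is equivalent to the sign rule of \cite{CD}. One replaces $\Theta\wedge\Theta'$ by $(-1)^{|\Theta|p'}\Theta\wedge\Theta'$, where $|\Theta|$ is the Grassmann parity of $\Theta$ and $p'$ is the degree of $\Theta'$.}

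Let $S$ be the space of the supercharges $Q_\alpha$. The supertranslation algebra is defined by $d\psi^\alpha=0$ and $dV^a=\Gamma^a_{\alpha\beta}\psi^\alpha\psi^\beta$, up to normalization. We consider FDA's that extend these equations by
\begin{equation}\label{FDA}
d\Theta^i=f^i(\psi,V,\Theta),\qquad d^2=0 ,
\end{equation}
where $\Theta^i$ has degree $p_i\geq1$ and the $f^i$ are covariant polynomials. We assume a scaling symmetry, with integer {\sl weights}
\begin{equation}
w(\psi)=1,\qquad w(V)=2,\qquad w(\Theta^i)=w_i\geq 1
\end{equation}
preserved by $d$. Fermionic forms are those of odd weight, and there are finitely many generators of each weight. We call the weights {\sl canonical} if
\begin{equation}\label{canon}
w_i\leq 2p_i .
\end{equation}
Equality is the usual scaling of a bosonic $p$-form potential as (length)$^p$. It holds for the potential of a Wess--Zumino form $\psi\psi V^{p-1}+\dots$, and thus also for the infinite towers of \cite{scan}.

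Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with an action of the Lorentz group and a covariant projection onto the supertranslations, so that $\psi$ and $V$ are among its 1-forms. A {\sl resolution} of (\ref{FDA}) on $\mathfrak g$ is a Lorentz covariant expression of the $\Theta^i$ as polynomials in the 1-forms of $\mathfrak g$, such that (\ref{FDA}) follows from the Cartan--Maurer equations.

In $d=11$ we set $V=V^a\Gamma_a$. Up to normalizations the FDA is \cite{DF,CD}
\begin{equation}\label{FDA11}
dA=\mu_4\equiv\bar\psi V^2\psi ,\qquad dB=\Omega\equiv\mu_7+\kappa A\mu_4,\qquad \mu_7\equiv\bar\psi V^5\psi .
\end{equation}
Its closure is due to the Fierz identities $d\mu_4=0$ and $d\mu_7=-\kappa\mu_4^2$. We shall only need that $\kappa\neq0$. The weights of $A$ and $B$ are 6 and 12.

\section{The FDA of the free Lie superalgebra}

\subsection{The example of three levels}

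The superalgebra $\n_3$ has generators $Q_\alpha$, $Z_{\alpha\beta}$, $\Sigma_{\alpha\beta,\gamma}$. Its only nonvanishing brackets are
\begin{equation}\label{n3}
\{Q_\alpha,Q_\beta\}=Z_{\alpha\beta},\qquad [Z_{\alpha\beta},Q_\gamma]=\Sigma_{\alpha\beta,\gamma},
\end{equation}
and the Jacobi identity requires $\Sigma_{(\alpha\beta,\gamma)}=0$. For $n=\dim S$ the three levels have dimensions $n$, $n(n+1)/2$ and $n(n^2-1)/3$. In a suitable dual basis
\begin{equation}\label{MC3}
d\psi^\alpha=0,\qquad de^{\alpha\beta}=\psi^\alpha\psi^\beta,\qquad
d\eta^{\alpha|\beta\gamma}=e^{\alpha\gamma}\psi^\beta-e^{\alpha\beta}\psi^\gamma .
\end{equation}
Here $e^{\alpha\beta}$ is symmetric, while $\eta^{\alpha|\beta\gamma}$ is antisymmetric in $\beta,\gamma$ and has vanishing cyclic sum. The vielbein is $V^a=\Gamma^a_{\alpha\beta}e^{\alpha\beta}$.

Picture $\psi^\alpha$ as a vertex labelled $\alpha$, $e^{\alpha\beta}$ as an edge, and $\eta^{\alpha|\beta\gamma}$ as two edges joining $\alpha$ to $\beta$ and to $\gamma$. If edges anticommute, (\ref{MC3}) says that $d$ erases one edge in all possible ways.

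\subsection{The general case}

Let $\mathcal A_w$ be the Grassmann algebra on edges $g_{ij}=g_{ji}$, $1\leq i<j\leq w$, modulo the Arnold relations \cite{Arnold}
\begin{equation}\label{arnold}
g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}=0 .
\end{equation}
A monomial is a graph with $w$ vertices. Attach a spinor index to each vertex and identify graphs that differ by a renumbering of the vertices:
\begin{equation}
\cT=\bigoplus_{w\geq0}\big(\mathcal A_w\otimes (S^*)^{\otimes w}\big)_{\mathfrak S_w}.
\end{equation}
The product in $\cT$ is the disjoint union. A graph with $w$ vertices and $m$ edges has weight $w$, form degree $w-m$ and total parity $m$.

Relation (\ref{arnold}) shortens any closed loop until an edge is repeated, so graphs with loops vanish. It also preserves the partition of the vertices into connected components. Hence $\cT$ is the free graded commutative algebra on the space of trees, and trees are 1-forms. We denote by $\sigma$ the elements of a basis of this space.

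The odd derivation defined by $\partial g_{ij}=1$ annihilates (\ref{arnold}) and squares to zero. It cuts a tree in two, so that $\partial\sigma$ is quadratic. Thus $(\cT,\partial)$ is a system of Cartan--Maurer equations, namely that of the free Lie superalgebra on the $Q_\alpha$ (cf.\ \cite{SW}). The trees of weight at most $c$ generate a subalgebra $\cT_c$, dual to a finite-dimensional $c$-step nilpotent superalgebra $\n_c$. For $c=3$ we recover (\ref{MC3}), and (\ref{arnold}) becomes the cyclic identity of $\eta$.

Define an operator $K$ of degree $-1$, which adds an edge:
\begin{equation}\label{K}
Kx=\binom w2^{-1}\Big(\sum_{i<j}g_{ij}\Big)x\qquad\text{for $x$ of weight $w\geq2$},
\end{equation}
and $K=0$ in weights 0 and 1. The sum is odd and permutation invariant, and $\partial$ maps it to $\binom w2$. Therefore
\begin{equation}\label{homotopy}
K^2=0,\qquad \partial K+K\partial=1\quad\text{in weight $w\geq2$}.
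\end{equation}
Both $\partial$ and $K$ commute with $GL(S)$.

\section{The construction of the resolution}

Equation (\ref{homotopy}) provides a potential for every cocycle of weight at least 2. However $K$ does not preserve $\cT_c$, since it joins two trees into a larger one. We now remove the unwanted trees.

Fix $c\geq2$. For each tree $\sigma$ of weight larger than $c$ introduce a curvature 2-form $R_\sigma$ of the same weight. Call $\cW$ the free algebra generated by $\cT$ and these curvatures. Let $\rho$ be the odd derivation with $\rho\sigma=R_\sigma$ on such trees, and zero on all other generators. Extend $\partial$ by $\partial R_\sigma=0$, and define on $\cW$
\begin{equation}\label{Weil}
d=\partial+\delta,\qquad \delta\sigma=\rho\sigma,\qquad \delta R_\sigma=-\rho\,\partial\sigma .
\end{equation}
These are the definitions of the curvatures and their Bianchi identities. One checks at once that $d^2\sigma=0$. Since $\cW$ is generated by the $\sigma$ and the $d\sigma$, we have $d^2=0$. On $\cT_c\subset\cW$, $d$ coincides with $\partial$.

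Let $\pi:\cW\to\cT_c$ be the algebra map which is the identity on $\cT_c$ and satisfies
\begin{equation}\label{pi}
\pi\sigma=0,\qquad \pi R_\sigma=-\pi(\partial\sigma)\qquad\text{for } w(\sigma)>c .
\end{equation}
Then $\pi d\sigma=d\pi\sigma$ for every tree, and so $\pi$ commutes with $d$.

We let $K$ act on $\cW$ by $K(x\,R\cdots R)=(Kx)\,R\cdots R$ for $x\in\cT$, and we set
\begin{equation}
w_c(2j)=(c+1)j,\qquad w_c(2j+1)=(c+1)j+1 .
\end{equation}
The identity $\partial K+K\partial=1$ fails only on monomials of the type $R^j$ or $\psi R^j$. Each curvature has weight at least $c+1$, so such a monomial of degree $k$ has weight at least $w_c(k)$. Suppose then that
\begin{equation}\label{range}
w<w_c(k).
\end{equation}
On forms of weight $w$ and degree $k$ or $k+1$ we have
\begin{equation}
dK+Kd=1+L,\qquad L=\delta K+K\delta .
\end{equation}
Each term of $\delta$ either increases the number of curvatures, or keeps this number fixed and lowers their total weight. The operator $K$ changes neither. At fixed $w$ only finitely many such steps are possible. Hence $L$ is nilpotent and $1+L$ is invertible.

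Let $\omega\in\cT_c$ be a closed $k$-form of weight $w$. Since $1+L$ commutes with $d$, the form $\omega'=(1+L)^{-1}\omega$ is closed, and $\omega=(dK+Kd)\omega'=dK\omega'$. Moreover $KL^m=(K\delta)^mK$, because $K^2=0$. Applying $\pi$ we find
\begin{equation}\label{H}
\omega=d(H\omega),\qquad H=\pi\sum_{m\geq0}(-K\delta)^mK .
\end{equation}
The sum is finite, and $H$ preserves the weight and commutes with $GL(S)$. Thus {\sl every cocycle of $\n_c$ in the range (\ref{range}) has the covariant potential (\ref{H})}.

Consider now an FDA with $w_i<w_c(p_i+1)$ for all $i$. Order its generators by increasing weight and, at equal weight, by decreasing degree. Then $f^i$ contains only $\psi$, $V$ and generators preceding $\Theta^i$: the factors of a nonlinear term have lower weight, and a linear term has higher degree. Suppose that the preceding generators have been resolved on $\n_c$, with their weights preserved. After substitution $f^i$ becomes a $(p_i+1)$-form of weight $w_i$ in $\cT_c$. It is closed, because $df^i=0$ holds in the FDA. We can therefore continue the induction with
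\begin{equation}\label{sol}
\Theta^i=Hf^i .
\end{equation}
The same induction extends any weight-preserving resolution already given on a sub-FDA.

For $c=3$ we have $w_3(k)\geq2k-1$, and so $w_3(p+1)>2p$. We conclude:
\sk
\noi{\bf Theorem 1.} \emph{Every FDA with canonical weights is resolved on $\n_3$ by (\ref{sol}). Every weight-preserving resolution of a sub-FDA on $\n_3$ extends to the whole FDA.}
\sk
\noi{\bf Note 1:} the superalgebra $\n_3$ depends only on $S$, and the FDA may have infinitely many generators. Since $H$ commutes with $GL(S)$, the resolution (\ref{sol}) is also covariant under R-symmetries. The generators beyond $\{Q,Q\}$ are fermionic and central in $\n_3$. This proves the general assertion of \cite{ADR} for all FDA's satisfying (\ref{canon}).
\sk
\noi{\bf Note 2:} since $w_c(p+1)\geq c+1$, an FDA with finitely many generators and arbitrary positive weights is resolved on $\n_c$ for $c$ large enough.

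\section{The hidden superalgebra of $d=11$ supergravity}

In $d=11$ the charge conjugation matrix identifies symmetric bispinors with the matrices of
\begin{equation}
\mathfrak{sp}(S)=\Lambda^1\oplus\Lambda^2\oplus\Lambda^5 ,
\end{equation}
where $\Lambda^k$ is spanned by the $\Gamma_{a_1\dots a_k}$. We write $M=M_1+M_2+M_5$ for the components of a matrix, and
\begin{equation}\label{e}
e=V+Z+U,\qquad de=\psi\bar\psi .
\end{equation}
Here $Z$ and $U$ are the 1-forms dual to the 2-brane and 5-brane charges. Thus $\n_2$ is the supersymmetry algebra with these charges, and $\n_3$ adds $10912$ fermionic generators. By Theorem 1 the FDA (\ref{FDA11}) is solved on $\n_3$ by
\begin{equation}\label{AB}
A=\pi\,(K-K\delta K)\,\mu_4,\qquad
B=\pi\sum_{m=0}^{6}(-K\delta)^mK\,\big(\mu_7+\kappa A\mu_4\big).
\end{equation}
The series stop where indicated. A 4-form of weight 6 contains at most one curvature, of weight 4. A 7-form of weight 12 can contain one curvature, of weight $7,6,5$ or $4$, or two curvatures, of total weight $9$ or $8$. Each $\delta$ advances along this list of six possibilities.

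In the dual language, (\ref{AB}) is an $L_\infty$ morphism from the Lie superalgebra $\n_3$ to the $L_\infty$ algebra of \cite{CD}. Its linear component is the projection onto the supertranslations. Its components with three and six arguments are the coefficients of $A$ and $B$. The former trivializes $\ell_4$, and the latter the cocycle built from $\ell_5$ and $\ell_7$.

The D'Auria--Fr\'e superalgebras $\mathfrak E_T$ supplement (\ref{e}) with a single spinor 1-form:
\begin{equation}\label{DFalg}
d\eta=T(e)\,\psi,\qquad T(e)=c_1V+c_2Z+c_5U,\qquad c_1+5c_2-6c_5=0 .
\end{equation}
The last condition is $d^2\eta=0$ \cite{DF,BAIPV}. In the notation of \cite{BAIPV,hidden}, $(c_1,c_2,c_5)$ is proportional to $(1+s,1,1+s/6)$, and the 3-form is resolved for $s\neq0$.

The closed 2-form $T(e)\psi$ has weight $3<w_3(2)$, so that $\eta=H(T(e)\psi)$ is a linear combination of the $\eta^{\alpha|\beta\gamma}$. Each composite 3-form of \cite{DF,BAIPV} is therefore a form on $\n_3$, and may be used as $A$ in the second formula of (\ref{AB}). \emph{Thus every D'Auria--Fr\'e 3-form is completed on $\n_3$ by a composite 6-form.} We show next that the enlargement of the superalgebra cannot be avoided.

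\section{The 6-form on the D'Auria--Fr\'e superalgebras}

\noi{\bf Theorem 2.} \emph{For no choice of $T$ in (\ref{DFalg}), including $T=0$, does the FDA (\ref{FDA11}) have a resolution on $\mathfrak E_T$.}
\sk
It suffices to prove this over $\mathbb C$. We identify vectors with gamma matrices and use the basis $\theta_i,\tb^i,u$ $(i=1,\dots,5)$, with
\begin{equation}
\{\theta_i,\tb^j\}=\delta_i^j,\qquad s_i=[\theta_i,\tb^i],\qquad u=s_1s_2s_3s_4s_5 .
\end{equation}
Spinors are labelled by the eigenvalues $\pm$ of the $s_i$. We denote by $|+\rangle$ and $|-\rangle$ the two states with all signs equal.

\subsection{A necessary condition}

Suppose that $A$ and $B$ solve (\ref{FDA11}) on $\mathfrak E_T$. Their components of weight 6 and 12 are again a solution, so we keep only these. Each monomial in them has as many $\psi$'s as $\eta$'s. Call $A_0$ and $B_0$ the parts containing only $e$. They are Lorentz invariant exterior forms on the vector space $\mathfrak{sp}(S)$.

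For $M\in\mathfrak{sp}(S)$ define
\begin{equation}
\begin{gathered}
\mu_4[M]=\tr(MV^2),\qquad \mu_7[M]=\tr(MV^5),\\
\cN_M=\{X\in\mathfrak{sp}(S):\ T(X)M=0\}.
\end{gathered}
\end{equation}
The $\eta$-independent part of (\ref{FDA11}) is quadratic in $\psi$, so we may replace $\psi\bar\psi$ by $M$ in it. The terms produced by $d\eta$ then contain the factor $T(e)M$. Hence, {\sl as forms restricted to $\cN_M$},
\begin{equation}\label{key}
\iota_MA_0=\mu_4[M],\qquad \iota_MB_0=\Omega[M]\equiv\mu_7[M]+\kappa A_0\,\mu_4[M].
\end{equation}
We show that these conditions are incompatible.

\subsection{The cases $c_5\neq0$ and $T=0$}

Take $M=\lambda\bar\lambda$ and $M'=\chi\bar\chi$, with
\begin{equation}
\lambda=|{+}{+}{+}{-}{+}\rangle+|{+}{+}{-}{+}{-}\rangle,\qquad
\chi=|{+}{-}{+}{+}{+}\rangle+|{-}{+}{+}{+}{-}\rangle .
\end{equation}
The Lorentz generator $G=\frac12(s_1+s_2+s_3+s_4)$ has eigenvalues at most 2 on spinors and at most 1 on vectors. The spinors $\lambda,\chi$ have $G=1$, so $M,M'$ have $G=2$. It follows that $M_1=M'_1=0$, and that $T(M)$ and $T(M')$ annihilate both $\lambda$ and $\chi$. Thus $M$ and $M'$ belong to $\cN=\cN_M\cap\cN_{M'}$.

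The Cartan charges show that $M_2$ is a multiple of $\theta_1\theta_2$. It is nonzero, because $\tb^1\tb^2$ maps each term of $\lambda$ to the state dual to the other term. Likewise $M'_2$ is a nonzero multiple of $\theta_3\theta_4$.

Contract (\ref{key}) with $M'$. Since $\iota_{M'}V=0$, we obtain on $\cN$
\begin{equation}
\iota_{M'}\iota_MB_0=\kappa\,\mu_4[M']\,\mu_4[M] .
\end{equation}
The same holds with $M$ and $M'$ exchanged. The left-hand side is antisymmetric under this exchange and the right-hand side is symmetric, so both vanish. But the right-hand side is a nonzero multiple of the product of four independent components of $V$. We reach a contradiction if $V$ maps $\cN$ onto $\Lambda^1$.

If it does not, there is a vector $v\neq0$ with $\tr(vX)=0$ for all $X\in\cN$. This linear form is then a combination of the components of $T(X)\lambda$ and $T(X)\chi$. As $T$ is self-adjoint for the trace, this means that
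\begin{equation}
v=T(Y),\qquad Y=\lambda\bar\xi+\xi\bar\lambda+\chi\bar\xi'+\xi'\bar\chi
\end{equation}
for some spinors $\xi,\xi'$. This is impossible for $T=0$.

For $c_5\neq0$ it forces $Y_5=0$. Then $Y$ is a nonzero element of $\Lambda^1\oplus\Lambda^2=\mathfrak{so}(12)$ of rank at most 4 on $S$. Such elements would form a closed invariant subset of the projectivized adjoint representation. This subset would contain the unique closed orbit, that of the root vector $\theta_1\theta_2$. But $\theta_1\theta_2$ has rank 8. This proves Theorem 2 in the present cases.

\subsection{The case $c_5=0$}

There remains $T(e)=5V-Z$, that is $s=-6$. Now $\cN_M=\cN'_M\oplus\Lambda^5$, with $\cN'_M\subset\Lambda^1\oplus\Lambda^2$.

Evaluating the first equation (\ref{key}) on two elements of $\Lambda^5$, for arbitrary $M$, shows that $A_0$ is at most linear in $U$. A linear term is not allowed either, since two factors $V,Z$ carry at most four indices. Hence $A_0$ and $\Omega[M]$ do not contain $U$. Expand in powers of $U$:
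\begin{equation}
B_0=B^{[0]}+\tfrac1{32}\tr(U\varphi)+B^{[2]}+B^{[3]}+\dots ,
\end{equation}
where $\varphi$ is a $\Lambda^5$-valued 5-form in $V,Z$. Put $\hat M=M_1+M_2$. On $\cN_M$, the orders $0,1,2$ of (\ref{key}) are
\begin{align}
\iota_{\hat M}B^{[0]}+\tfrac1{32}\tr(M\varphi)&=\Omega[M],\label{o0}\\
\tfrac1{32}\tr(U\,\iota_{\hat M}\varphi)&=\iota_{M_5}B^{[2]},\label{o1}\\
\iota_{\hat M}B^{[2]}&=-\iota_{M_5}B^{[3]}.\label{o2}
\end{align}

First, $\varphi\neq0$. Indeed, take $M=\lambda\bar\lambda$ with $\lambda=|-\rangle$, for which $\hat M=0$. The space $\cN'_M$ contains $V=x^i\theta_i$, $Z=5x^iu\theta_i$. On these elements $\Omega[M]=\mu_7[M]$ is a nonzero multiple of $x^1x^2x^3x^4x^5$, so (\ref{o0}) requires $\varphi\neq0$. We now show that other choices of $M$ force $\varphi=0$.

\sk\noi{\bf The covariants.} We treat antisymmetrized products of gamma matrices as products of Grassmann generators $\gamma_a$, which anticommute also with the 1-forms. Form coefficients are moved to the left before a product is read as a matrix. Then $V=V^a\gamma_a$ is even, $Z=\frac12Z^{ab}\gamma_a\gamma_b$ is odd, and $s_i=2\theta_i\tb^i$. With left derivatives $\partial^a=\partial/\partial\gamma_a$, define
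\begin{equation}\label{CD}
C=g_{ab}\,\partial^aZ\,\partial^bZ,\qquad D=g_{ab}V^a\,\partial^bZ ,
\end{equation}
where the metric is $g(u,u)=1$, $g(\theta_i,\tb^j)=\frac12\delta_i^j$.

Let $\Zm$ be the $11\times11$ matrix $Z^a{}_b$. Its power $\Zm^k$ is antisymmetric for $k\equiv1,2$ and symmetric for $k\equiv0,3$ modulo 4, and $\tr\Zm^k=0$ for even $k>0$. By the first fundamental theorem of invariant theory \cite{Weyl}, $\varphi$ is a sum of products of bivectors $\Zm^k$, vectors $\Zm^kV$, and scalars $\tr\Zm^k$ and $V\Zm^kV$. The products have rank 5 or 6. Those of rank 6 account for the $\epsilon$ tensor, since $\Lambda^6=\Lambda^5$ as matrices.

Rank minus form degree equals $1$ for $Z$, $0$ for $V$ and $C$, and $-1$ for $D$. It is at most $-2$ for all other nonvanishing factors. Since $ZZ=0$, we get $\varphi=\sum_i\alpha_i\varphi_i$, namely
\begin{equation}\label{phi}
\begin{split}
\varphi={}&\alpha_1V^5+\alpha_2V^3C+\alpha_3VC^2+\alpha_4ZDV^2+\alpha_5ZDC\\
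&+\alpha_6ZV^4+\alpha_7ZCV^2+\alpha_8ZC^2 .
\end{split}
\end{equation}
The same counting shows that $B^{[0]}$ is a multiple of $(V\Zm V)\tr\Zm^3$.

\sk\noi{\bf Step 1.} Take $M=(1+u)\theta_1$, whose image has $u=s_1=1$. Here $M_5=0$, so (\ref{o1}) says that $\iota_M\varphi=0$ on $\cN'_M$. This space contains $v-5uv$ for every vector $v$ orthogonal to $u$, and it contains $\theta_1\theta_4$. Accordingly put
\begin{equation}
V=z+t+\nu\tb^1,\qquad Z=u\,(5z-t+5\nu\tb^1)-\theta_1\zeta,\qquad t=\tau\theta_1,\quad\zeta=\zeta^4\theta_4 .
\end{equation}
Here $\tau,\nu,\zeta^4$ are 1-forms, and $z$ is a vector-valued 1-form along $\theta_2,\theta_3,\theta_4$ and one of $\theta_5,\tb^5$. The form $\tau$ is the coefficient of $M$, so all terms of $\varphi$ containing $\tau$ must vanish.

For $\nu=\zeta=0$ we have $C=(5z-t)^2$ and $D=0$. These terms are then
\begin{equation}
\big[\,5(\alpha_1+13\alpha_2+25\alpha_3)+(19\alpha_6+175\alpha_7-3125\alpha_8)\,u\,\big]\,tz^4 .
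\end{equation}
As matrices, $u\,\theta_1\theta_2\theta_3\theta_4\theta_5=\theta_1\theta_2\theta_3\theta_4\theta_5$, and the sign is reversed when $\theta_5$ is replaced by $\tb^5$. Hence
\begin{equation}\label{eq12}
\alpha_1+13\alpha_2+25\alpha_3=0,\qquad 19\alpha_6+175\alpha_7-3125\alpha_8=0 .
\end{equation}

Next put $\hat\nu=\nu u$ and extract the term $t\hat\nu\zeta z^2$, with $z$ along $\theta_2,\theta_3$. Dropping terms with $\tb^1$, which do not contribute, (\ref{CD}) gives
\begin{equation}
C=(5z-t)^2+5\zeta\hat\nu,\qquad D=3\nu\tau u-\tfrac12\nu\zeta,\qquad ZD=\tfrac12\hat\nu\zeta\,(5z-7t).
\end{equation}
The coefficients in $\varphi_2,\dots,\varphi_5$ are $15$, $150$, $\frac32$, $-\frac{225}2$. The other $\varphi_i$ have no term with these five 1-forms. Thus
\begin{equation}\label{eq3}
10\alpha_2+100\alpha_3+\alpha_4-75\alpha_5=0 .
\end{equation}

\sk\noi{\bf Step 2.} Let $\Pi_\pm=\prod_i\frac12(1\pm s_i)$ be the projectors on $|\pm\rangle$, and take
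\begin{equation}\label{M0}
M=16(\Pi_+-\Pi_-)=u+\sum_is_i+u\sum_{i<j}s_is_j .
\end{equation}
Then $\frac1{32}\tr(M\varphi)=\langle+|\varphi|+\rangle$. The space $\cN'_M$ contains
\begin{equation}\label{slice}
V=hu+x^i\theta_i+y_i\tb^i,\qquad Z=2a^i{}_j\theta_i\tb^j+5x^iu\theta_i-5y_iu\tb^i,\qquad \tr a=5h ,
\end{equation}
and $\hat M$ is the element $h=1$, $a=1$, $x=y=0$ of this subspace.

On (\ref{slice}) all terms of (\ref{o0}) are $\mathfrak{gl}(5)$ invariant. They are therefore polynomials in $h$, $r_k=y_i(a^k)^i{}_jx^j$ and $t_k=\tr a^k$. The only invariant 2-form is $r_0$, and a basis of invariant 5-forms is
\begin{equation}
hr_0^2,\quad r_0r_1,\quad r_0t_3,\quad hr_2,\quad r_3,\quad t_5 .
\end{equation}
Now $\mu_7[M]$ is a multiple of $hr_0^2$, while $A_0\mu_4[M]$ and $\iota_{\hat M}B^{[0]}$ are products of $r_0$ with invariant 3-forms. Moreover $\iota_{\hat M}\Omega[M]=\iota_M\iota_MB_0=0$. Since $\iota_{\hat M}r_1=-r_0$ and $\iota_{\hat M}t_3=0$, equation (\ref{o0}) implies
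\begin{equation}\label{span}
\langle+|\varphi|+\rangle\ \in\ \operatorname{span}\,\{\,hr_0^2+r_0r_1,\ r_0t_3\,\}.
\end{equation}
Put $N_k=(a^k)^i{}_j\theta_i\tb^j$. At $x=y=0$,
\begin{equation}\label{phia}
\varphi=16\,(\alpha_3\,hu+2\alpha_8N_1)\,N_2^2 ,
\end{equation}
and by Appendix A its expectation value is $8\alpha_8t_5$. Hence $\alpha_8=0$.

\sk\noi{\bf Step 3.} We show that $\alpha_3=0$. The part of $B^{[2]}$ quartic in $Z$ defines an antisymmetric bilinear form $\beta(U,U')$ on $\Lambda^5$. It has 18 indices, so it contains no $\epsilon$ tensor. It is made of traces of $\Zm$ and of chains $\Zm^k$ ending on $U$ or $U'$.

The only available trace is $\tr\Zm^3$. A chain with both ends on the same tensor has length 1 or 2, and $U,U'$ carry equally many such chains. Two chains of the same odd length joining the same tensors give zero. This leaves eight contractions:
\begin{equation}
\begin{gathered}
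(\Zm^4)^{aa'},\qquad(\Zm^2)^{aa'}(\Zm^2)^{bb'},\qquad(\Zm^2)^{ab}(\Zm^2)^{a'b'},\qquad\Zm^{ab}\Zm^{a'b'}(\Zm^2)^{cc'},\\
m_1=\Zm^{aa'}\tr\Zm^3,\qquad m_2=\Zm^{aa'}(\Zm^3)^{bb'},\\
m_\pm=\big[(\Zm^2)^{ab}\Zm^{a'b'}\pm\Zm^{ab}(\Zm^2)^{a'b'}\big]\Zm^{cc'} .
\end{gathered}
\end{equation}
Unprimed indices are contracted with $U$, primed ones with $U'$, and the remaining indices of $U,U'$ with each other. Only $m_1$, $m_2$ and $m_+$ are antisymmetric in $U,U'$; the others are symmetric.

Apply (\ref{o2}) with $M=\theta_1\theta_2$. Here $M_5=0$, and $\cN'_M$ contains $\theta_1\theta_3$, $\theta_2\theta_4$ and $s_1-s_2$. So $\beta$ vanishes for
\begin{equation}
Z=f\,\theta_1\theta_2+p\,\theta_1\theta_3+q\,\theta_2\theta_4+l\,(s_1-s_2),
\end{equation}
where $f,p,q,l$ are 1-forms. For this $Z$, the bivector $\Zm^2$ is a nonzero multiple of $l\,(p\,\theta_1\theta_3-q\,\theta_2\theta_4)$. Choose $U=\tb^1\tb^2\tb^3\theta_5\tb^5$ and $U'=\tb^1\tb^2\tb^4\theta_5\tb^5$. They have only two mutually contractible indices, so $m_1=m_2=0$. On the other hand $m_+$ is a nonzero multiple of
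\begin{equation}
-lp\,(fq-qf)-lq\,(pf-fp)=-4\,lpfq .
\end{equation}
Therefore $\beta$ is a combination of $m_1$ and $m_2$ alone.

Return to the matrix (\ref{M0}), and restrict (\ref{o1}) to $x=y=h=0$, so that $a\in\mathfrak{sl}(5)$. Let $\widehat{\Zm^k}$ denote the action of $\Zm^k$ on $\Lambda^5$ as a derivation. As an operator, $m_1$ is proportional to $\widehat\Zm$, and $m_2$ is a combination of $\widehat{\Zm^3}\,\widehat\Zm$ and $\widehat{\Zm^4}$. Now $\widehat\Zm M_5=0$, because $M_5$ is $\mathfrak{sl}(5)$ invariant. Also $\widehat{\Zm^4}$ changes only one index, so $\widehat{\Zm^4}M_5$ has no component along $u\theta_3\theta_4\tb^1\tb^2$.

By (\ref{o1}) this component must then be absent from $\iota_{\hat M}\varphi$, which equals $16\alpha_3uN_2^2$ by (\ref{phia}). But the component of $uN_2^2$ is proportional to
\begin{equation}
(a^2)^3{}_1(a^2)^4{}_2-(a^2)^3{}_2(a^2)^4{}_1=2\,a^3{}_5\,a^5{}_1\,a^4{}_5\,a^5{}_2+\dots\neq0 .
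\end{equation}
Hence $\alpha_3=0$.

\sk\noi{\bf Step 4.} The expectation values $\langle+|\varphi_i|+\rangle$ of the six remaining terms on (\ref{slice}) are computed in Appendix A. Their coefficients are
\begin{equation}\label{table}
\begin{array}{c|rrrrr}
 & hr_0^2 & r_0r_1 & r_0t_3 & hr_2 & r_3\\ \hline
\varphi_1 & 15 & 0 & 0 & 0 & 0\\
\varphi_2 & -75 & 30 & 0 & -6 & 0\\
\varphi_4 & 50 & 0 & 0 & 2 & 0\\
\varphi_5 & -2500 & 250 & -10 & -150 & 20\\
\varphi_6 & 15 & 6 & 0 & 0 & 0\\
\varphi_7 & -125 & -50 & -2 & -10 & -4
\end{array}
\end{equation}
By (\ref{span}), the total coefficients of $r_3$ and $hr_2$ vanish, and those of $hr_0^2$ and $r_0r_1$ are equal:
\begin{gather}
\alpha_7=5\alpha_5,\qquad \alpha_4=3\alpha_2+100\alpha_5,\label{eq45}\\
15\alpha_1-105\alpha_2+50\alpha_4-2750\alpha_5+9\alpha_6-75\alpha_7=0 .\label{eq6}
\end{gather}
With $\alpha_3=\alpha_8=0$, equations (\ref{eq12}), (\ref{eq3}) and (\ref{eq45}) give
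\begin{equation}
\alpha_1=-13\alpha_2,\qquad\alpha_2=-\tfrac{25}{13}\,\alpha_5,\qquad\alpha_6=-\tfrac{875}{19}\,\alpha_5 .
\end{equation}
Then (\ref{eq6}) becomes
\begin{equation}
-150\alpha_2+1875\alpha_5+9\alpha_6=\tfrac{432000}{247}\,\alpha_5=0 .
\end{equation}
So all the $\alpha_i$ vanish, in contradiction with $\varphi\neq0$. This completes the proof of Theorem 2.

\subsection{Three levels are necessary}

Suppose that (\ref{FDA11}) is resolved on a superalgebra $\mathfrak g$ whose triple brackets vanish. By complete reducibility the supercharges can be lifted covariantly to $\mathfrak g$. The lift extends to a homomorphism $\n_2\to\mathfrak g$, compatible with the projections onto the supertranslations. Pulling back $A$ and $B$ gives a resolution on $\n_2$, and hence on $\mathfrak E_T$ with $T=0$. Theorem 2 excludes this.

\emph{Therefore three is the least nilpotency class of a Lie superalgebra resolving the FDA of $d=11$ supergravity.}

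\section{Conclusions}

We have extended the resolution of FDA's into 1-forms, so far obtained case by case, to all FDA's with canonical weights. In summary:
\sk
\noi - one superalgebra $\n_3$, determined by the supercharges alone, resolves all of them, with the potentials (\ref{sol}).

\noi - in $d=11$ the seven levels of \cite{Sezgin} are reduced to three, which is optimal. No bosonic generators are needed beyond the momenta and the brane charges.

\noi - the D'Auria--Fr\'e superalgebras resolve only the sub-FDA of the 3-form. The parametrization of the 6-form left open in \cite{ADR} does not exist on them.
\sk
\noi Some questions remain:
\sk
\noi - we have given $B$ by the finite operator formula (\ref{AB}), and have not expanded it in gamma matrices.

\noi - we have minimized the number of levels, not the dimension. A proper quotient of $\n_3$ may be sufficient. In particular, Theorem 2 does not cover the superalgebra with two spinors $\eta$, one for each independent solution of $c_1+5c_2-6c_5=0$.

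\noi - FDA's with a cosmological constant or with 0-forms lie outside our assumptions.

\appendix
\section{Contractions}

We derive the table (\ref{table}). In the Grassmann notation of Section 6.3 put
\begin{equation}
x=x^i\theta_i,\quad y=y_i\tb^i,\quad v_\pm=x\pm y,\quad P=a^i{}_jx^j\theta_i,\quad\bar P=y_ia^i{}_j\tb^j .
\end{equation}
The elements $x,y,N_2$ are even, and $h,u,N_1,P,\bar P$ are odd. On (\ref{slice}), equation (\ref{CD}) gives
\begin{equation}
\begin{aligned}
V&=v_+-uh, & Z&=2N_1-5uv_-,\\
C&=C_0+10u(P-\bar P),\qquad & C_0&=25v_-^2+4N_2,\\
D&=D_0+5ur_0, & D_0&=-5hv_--P-\bar P .
\end{aligned}
\end{equation}
For the terms of rank 5 only the part $u\varphi'_i$ containing $u$ has a diagonal matrix element. For those of rank 6 only the $u$-independent part $\varphi'_i$ does. These parts are
\begin{equation}\label{primes}
\begin{aligned}
\varphi'_1&=-5hv_+^4,\\
\varphi'_2&=-3hv_+^2C_0+10(P-\bar P)v_+^3,\\
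\varphi'_4&=-(10N_1r_0+5v_-D_0)v_+^2-4hv_+N_1D_0,\\
\varphi'_5&=-(10N_1r_0+5v_-D_0)C_0+20(P-\bar P)N_1D_0,\\
\varphi'_6&=2N_1v_+^4,\qquad\varphi'_7=2N_1C_0v_+^2 .
\end{aligned}
\end{equation}
Let $\vev{\cdot}$ equal 1 on products of distinct pairs $\theta_i\tb^i$, and 0 on the other basis monomials. On $|+\rangle$ we have $u=1$ and $\theta_i\tb^i=\frac12$. Moving a 5-form past $u$ gives a sign, so
\begin{equation}\label{norm}
\langle+|\varphi_i|+\rangle=-\tfrac14\vev{\varphi'_i}\quad(i\leq5),\qquad
\langle+|\varphi_i|+\rangle=\tfrac18\vev{\varphi'_i}\quad(i\geq6).
\end{equation}
For odd $X^i,Y_i$ and even $m^i{}_j$, Wick's theorem reads
\begin{equation}
\big\langle\exp(X^i\theta_i+Y_i\tb^i+m^i{}_j\theta_i\tb^j)\big\rangle=\det(1+m)\,\exp\big(Y(1+m)^{-1}X\big).
\end{equation}
We multiply $N_1,P,\bar P$ by auxiliary odd parameters, and use $t_1=5h$ and $t_2=t_4=0$. This gives
\begin{equation}
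\begin{aligned}
\vev{x^2y^2}&=2r_0^2, & \vev{N_1x^2y^2}&=10hr_0^2+4r_0r_1,\\
\vev{N_1xy}&=5hr_0+r_1, & \vev{N_1N_2xy}&=-r_0t_3-5hr_2-2r_3,\\
\vev{N_2xy}&=-r_2, & \vev{\bar Px^2y}&=-\vev{Pxy^2}=2r_0r_1,\\
\vev{N_1N_2}&=-t_3, & \vev{PyN_2}&=-\vev{\bar PxN_2}=r_3,\\
\vev{N_1Py}&=-5hr_1-r_2,\qquad & \vev{N_1\bar Px}&=5hr_1-r_2,\\
\vev{N_1P\bar P}&=5hr_2-r_3, & \vev{N_1N_2^2}&=2t_5,\qquad\vev{N_2^2}=0 .
\end{aligned}
\end{equation}
Substituting in (\ref{primes}),
\begin{equation}
\begin{aligned}
\vev{\varphi'_1}&=-60hr_0^2,\\
\vev{\varphi'_2}&=300hr_0^2-120r_0r_1+24hr_2,\\
\vev{\varphi'_4}&=-200hr_0^2-8hr_2,\\
\vev{\varphi'_5}&=10000hr_0^2-1000r_0r_1+40r_0t_3+600hr_2-80r_3,\\
\vev{\varphi'_6}&=120hr_0^2+48r_0r_1,\\
\vev{\varphi'_7}&=-1000hr_0^2-400r_0r_1-16r_0t_3-80hr_2-32r_3 .
\end{aligned}
\end{equation}
Together with (\ref{norm}) this is the table (\ref{table}).

\end{document}
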